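\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\alphahat{\widehat{\alpha}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Symbolic powers of very general points in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

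\begin{abstract}
We prove that a hypersurface of degree $d$ in $\P^N$ with multiplicities $m_1,\dots,m_r$ at very general points satisfies the Nagata type inequality $\sum m_i^N\leq(1+o(1))d^N$ as $N\to\infty$. The number of points is arbitrary and the multiplicities need not be equal. The only assumption is that $\sqrt N\,(1-\max m_i/d)$ tends to infinity, and the scale $\sqrt N$ is optimal. As a consequence, the Waldschmidt constant of $r\geq2$ very general points satisfies $\alphahat^N\sim r$ if and only if $\log r/\sqrt N\to\infty$. For $r\geq a^N$, with any fixed $a>1$, the relative error is exponentially small.

\medskip\noindent
\textbf{Mathematics Subject Classification} 14C20 $\cdot$ 14N20 $\cdot$ 13D40 $\cdot$ 52A23
\end{abstract}

\section{Introduction}

For a finite set $Z\subset\P^N$ let $\alpha(mZ)$ be the least degree of a hypersurface with multiplicity at least $m$ at every point of $Z$. This is the initial degree of the $m$-th symbolic power of the ideal of $Z$. Its growth is measured by the \emph{Waldschmidt constant}
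$$\alphahat(Z)=\lim_{m\to\infty}\frac{\alpha(mZ)}{m}=\inf_{m\geq1}\frac{\alpha(mZ)}{m}.$$
Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST} classified the planar sets with $\alphahat(Z)<9/4$ by means of their Bezout decomposition. At the other extreme are very general sets, which have the largest Waldschmidt constant among all sets of $r$ points in $\P^N$. We denote it by $\alphahat(N,r)$. Counting conditions gives
$$\alphahat(N,r)\leq r^{1/N}.$$
Equality was conjectured by Nagata for $N=2$, $r\geq10$, and by Iarrobino \cite{Iar} for $r\geq 2^N$, with a few exceptions in low dimension.

Nagata's conjecture has recently been proved by OpenAI \cite{OAI1}. The methods extend to higher dimension \cite{OAI2}, and Ito \cite{Ito} showed that they give the maximal Seshadri constant, and hence the equality $\alphahat(N,r)=r^{1/N}$, for all $r\geq3^N$; see also \cite{LU}. These papers, like the earlier asymptotic work of K\"uchle \cite{Kuc}, bound Seshadri constants, so they show that a certain divisor on the blow up is nef.

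For $2\leq r<2^N$ the divisor in question is not nef: it is negative on the line through any two of the points. This range contains the small Waldschmidt constants, those below $2$, and much less is known about it. The bound $\lfloor r^{1/N}\rfloor$ of \cite{DT} is trivial there. Dumnicki, Szemberg and Szpond \cite{DSS} turned the Bezout decomposition into a recursive lower bound, which gives for instance $\alphahat(N,r)\geq r/2^{N-1}$. Further bounds are due to Bisui and Nguyen \cite{BN}. One can also use the inequality of Chudnovsky, now known for all sets of points \cite{HS}. For $r=\lfloor 1.5^N\rfloor$ and $N\to\infty$ it gives about $1.13$, whereas the upper bound is $1.5$.

We show that the upper bound is asymptotically correct, far below $2^N$ points. This is a case of our main result, which allows arbitrary multiplicities.

\begin{mainthm}
There are absolute constants $z_0,C,c>0$ with the following property. Let $z_0\leq z\leq\sqrt N$. Suppose that a hypersurface of degree $d$ in $\P^N$ has multiplicities at least $m_1,\dots,m_r$ at very general points, where the $m_i$ are real numbers with
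$$0\leq m_i\leq e^{-z/\sqrt N}\,d .$$
Then
$$\sum_{i=1}^r m_i^N\leq\bigl(1+\eps(N,z)\bigr)\,d^N,
\qquad\text{where}\quad
\eps(N,z)=C\min\Bigl\{\frac{\sqrt{\log z}}{z},\ e^{-cz^4/N}\Bigr\}.$$
\end{mainthm}

The hypersurface may be reducible and non-reduced. If $\sum m_i^N<d^N$, then such hypersurfaces exist once $d$ and the $m_i$ are multiplied by a large integer. So in the stated range the theorem describes the effective cone of the blow up of $\P^N$ in any number of very general points, up to the error $\eps$. We derive two consequences.

\begin{corA}
Let $N\to\infty$ and let $r=r(N)\geq2$.
\begin{itemize}
\item[a)] We have $\alphahat(N,r)^N/r\to1$ if and only if $\log r/\sqrt N\to\infty$.
\item[b)] For every $a>1$ there is $b>0$ such that, for large $N$ and all $r\geq a^N$,
$$(1-e^{-bN})\,r^{1/N}\leq\alphahat(N,r)\leq r^{1/N}.$$
\item[c)] If $r\geq N^{a}$ for some fixed $a>1$ and $\log r=o(N)$, then
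$$\alphahat(N,r)=1+(1+o(1))\,\frac{\log(r/N)}{N}.$$
\end{itemize}
\end{corA}

\begin{corB}
Let $z_0\leq z\leq\sqrt N$ and $0\leq w_1,\dots,w_r\leq e^{-z/\sqrt N}$. Let $h(d)$ be the dimension of the space of forms of degree $d$ with multiplicities at least $w_1d,\dots,w_rd$ at very general points of $\P^N$. Then every limit point of $h(d)/\binom{d+N}{N}$ for $d\to\infty$ lies within $\eps(N,z)$ of the expected value $\max\{0,1-\sum w_i^N\}$.
\end{corB}

These results are asymptotic in the dimension. They do not give the exact value of $\alphahat(N,r)$, and the Main Theorem says nothing about small $N$.

The proof imposes the points one at a time and keeps track of the Okounkov body of the linear system at the next point. In large dimension, concentration of measure shows that the next point imposes almost the expected number of conditions, provided that the body is not too thin in any coordinate direction (Proposition \ref{prop:iso}). To exclude thin directions we differentiate with respect to the positions of the points, and we use the minimax theorem to spread the resulting loss of multiplicity over many points (Proposition \ref{prop:vertices}). Differentiation with respect to moving points goes back to Xu \cite{Xu} and to Ein, K\"uchle and Lazarsfeld \cite{EKL}. The Borel-fixed shape of generic infinitesimal Okounkov bodies, and its relation to the successive minima of \cite{AI}, is due to Fulger and Lozovanu \cite{FL}. We prove the versions of these facts that we need.

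The ground field is $\C$.

\section{Preliminaries and first estimates}

Let $x_0,\dots,x_N$ be the coordinates of $\P^N$. We identify a form $F$ of degree $d$ with the polynomial $F(1,x_1,\dots,x_N)$ on $\C^N$, and we write $F_t$ for the homogeneous part of degree $t$ of this polynomial. The origin of $\C^N$ is denoted by $O$.

We call a tuple of points \emph{generic} if their affine coordinates are algebraically independent over $\Q$. Very general tuples are generic, and two generic tuples of the same length differ by an automorphism of $\C$. We fix generic points $P_1,P_2,\ldots\in\C^N$. For $m=(m_1,\dots,m_s)\in\R^s$ let $W(d;m)$ be the space of forms $F$ of degree $d$ with $\mult_{P_i}F\geq m_i$ for all $i$. The tuple $(P_1,\dots,P_s,O)$ is a translate of a generic tuple, so
\begin{equation}\label{eq:origin}
\dim W(d;m_1,\dots,m_s,t)=\dim\{F\in W(d;m):\ \mult_OF\geq t\}.
\end{equation}

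\begin{definition}[Tangent forms]
For an integer $t\geq0$ we put
$$T(d;m;t)=\{F_t:\ F\in W(d;m),\ \mult_OF\geq t\}.$$
\end{definition}

This is a vector space of forms of degree $t$ on $\P^{N-1}=\P(\C^N)$, and
$$T(d;m;t)\cdot T(d';m';t')\subset T(d+d';m+m';t+t').$$
An endomorphism $A$ of $\C^N$ acts on polynomials as the vector field $\sum_l(Ax)_l\partial_l$. We write $\mathbf e_1,\dots,\mathbf e_s$ for the standard basis of $\R^s$.

\begin{lemma}[Moving the points]\label{lem:diff}\
\begin{itemize}
\item[a)] For $t\geq1$ and $1\leq l\leq N$ we have $\partial_l\,T(d;m;t)\subset T(d;m;t-1)$.
\item[b)] Let $I\subsetneq\{1,\dots,s\}$ with $|I|\leq N$. If the $P_i$ with $i\in I$ are eigenvectors of $A$, then
$$A\cdot T(d;m;t)\subset\sum_{i\notin I}T(d;m-\mathbf e_i;t).$$
\end{itemize}
\end{lemma}

\begin{proof}
Extend the partial derivative with respect to the $l$-th coordinate $P_{il}$ of $P_i$ from $\Q(P_1,\dots,P_s)$ to a derivation $D_{il}$ of $\C$. Let it act on the coefficients of polynomials. It maps $W(d;m)$ into $W(d;m-\mathbf e_i)$, and it does not lower the multiplicity at $O$.

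For a polynomial vector field $\xi=\sum\xi_l\partial_l$ consider the derivation
$$\widetilde\xi=\xi+\sum_{i,l}\xi_l(P_i)D_{il}.$$
It maps $x_l-P_{il}$ to $\xi_l(x)-\xi_l(P_i)$. Hence it preserves the maximal ideal of each $P_i$ and all its powers.

Let $F\in W(d;m)$ with $\mult_OF\geq t$. For $\xi=\partial_l$ the polynomial $\widetilde\xi F$ lies in $W(d;m)$, has multiplicity at least $t-1$ at $O$, and its part of degree $t-1$ is $\partial_lF_t$. This proves a).

For b) choose a linear form $\ell$ such that $\xi(x)=Ax+\ell(x)x$ vanishes at the $P_i$ with $i\in I$. This is possible because these eigenvectors are linearly independent. The polynomial $F'=\widetilde\xi F-d\ell F$ has degree at most $d$, so it lies in $W(d;m)$. It has multiplicity at least $t$ at $O$, and
$$AF_t=F'_t-\sum_{i\notin I}\sum_l\xi_l(P_i)\,(D_{il}F)_t.$$
Since $T(d;m;t)\subset T(d;m-\mathbf e_i;t)$ for every $i$, the claim follows.
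\end{proof}

Our first estimate loses a factor of order $N\log N$ but needs no assumption on the multiplicities. The same factor occurs, for a similar reason, in the covering theorem of Rogers \cite{Rog}.

\begin{proposition}[A rough bound]\label{prop:rough}
Let $N\geq1$.
\begin{itemize}
\item[a)] For $w\in[0,1]^s$ we have
$\displaystyle\limsup_{d\to\infty}\ \dim W(d;dw)\big/\tbinom{d+N}{N}\leq\prod_i(1-w_i^N)$.
\item[b)] If $d\geq1$, $m_i\geq0$ and $W(d;m)\neq0$, then $\sum_i(m_i/d)^N\leq eN\log(N+1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $d$ and $m$, and put $c_t=\dim T(d;m;t)$ and $b_t=\binom{t+N-1}{N-1}$. Let $E_t$ be the set of leading exponents of $T(d;m;t)$ in some monomial order. By Lemma \ref{lem:diff} a), lowering a positive entry of an element of $E_t$ by one gives an element of $E_{t-1}$. Hence
$$t\,c_t=\sum_{a\in E_t}\sum_la_l\leq\sum_{a\in E_{t-1}}\sum_l(a_l+1)=(t+N-1)\,c_{t-1}.$$
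So $c_t/b_t$ is non-increasing. For an integer $0\leq n\leq d$ it follows that
$$\sum_{t<n}c_t\geq\frac{\sum_{t<n}b_t}{\sum_{t\leq d}b_t}\ \sum_{t\leq d}c_t
=\frac{\binom{n+N-1}{N}}{\binom{d+N}{N}}\ \dim W(d;m).$$
By \eqref{eq:origin} the left side is the number of conditions that one more point of multiplicity $n$ imposes on $W(d;m)$. Induction on $s$ gives a).

For b) let $0\neq F\in W(d;m)$ and $w_i=\frac{N}{N+1}\cdot\frac{m_i}{d}$. The products of $F^{Nk}$ with the forms of degree $kd$ show that the upper limit in a) is at least $(N+1)^{-N}$. Therefore $\sum w_i^N\leq N\log(N+1)$. Finally, $(m_i/d)^N\leq e\,w_i^N$.
\end{proof}

We also need a consequence of the minimax theorem.

\begin{lemma}[Spreading a loss]\label{lem:minimax}
Let $\mathcal B\subset\Z_{\geq0}^s$ be a finite set of vectors, each with coordinate sum at most $L$. Suppose that for every $I\subset\{1,\dots,s\}$ with $|I|<n$ some $\beta\in\mathcal B$ vanishes on $I$. Then some rational convex combination of elements of $\mathcal B$ has all its coordinates at most $L/n$.
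\end{lemma}

\begin{proof}
For a probability vector $p\in\R^s$ the set $I=\{i:p_i>1/n\}$ has fewer than $n$ elements. If $\beta\in\mathcal B$ vanishes on $I$, then $\langle p,\beta\rangle\leq L/n$. By the minimax theorem there is a real convex combination with the required property. The coefficients of all such combinations form a rational polytope, which then has a rational point.
\end{proof}

\subsection{Okounkov bodies}

We order the monomials of a given degree in $x_0,\dots,x_N$ first by the exponent of $x_0$, a larger exponent giving a larger monomial. Ties are broken by the reverse lexicographic order with $x_1>\dots>x_N$. If a form $F$ of degree $d\geq1$ has the leading monomial $x_0^{a_0}\cdots x_N^{a_N}$, we put
$$\nu(F)=\frac1d\,(a_N,\ a_N+a_{N-1},\ \dots,\ a_N+\dots+a_1).$$
The last coordinate is $\mult_OF/d$. The point $\nu(F)$ lies in the simplex
$$\Sigma=\{\nu\in\R^N:\ 0\leq\nu_1\leq\dots\leq\nu_N\leq1\}.$$
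We write $|\cdot|$ for the Lebesgue measure normalized by $|\Sigma|=1$. Inequalities between vectors are meant coordinatewise.

\begin{definition}[The body of a weight vector]
For $w\in\R_{\geq0}^s$ let $\Delta(w)\subset\Sigma$ be the closure of the set of all $\nu(F)$ with $0\neq F\in W(d;dw)$ and $d\geq1$. We call $w$ \emph{big} if $W(d;(d+1)w)\neq0$ for some $d$.
\end{definition}

The body can only grow if some weights are lowered or omitted.

\begin{lemma}\label{lem:body}\
\begin{itemize}
\item[a)] For rational $\lambda\in[0,1]$ we have $\lambda\Delta(w)+(1-\lambda)\Delta(w')\subset\Delta(\lambda w+(1-\lambda)w')$. In particular $\Delta(w)$ is convex.
\item[b)] If $\nu\in\Delta(w)$, $\nu'\in\Sigma$ and $\nu'\leq\nu$, then $\nu'\in\Delta(w)$.
\item[c)] If $w$ is big, then $\dim W(d;dw)/\binom{d+N}{N}\to|\Delta(w)|>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows by multiplying powers of forms.

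For b) note that every $g\in\GL_{N+1}(\Q)$ maps $(P_1,\dots,P_s)$ to a generic tuple. So $gW(d;dw)$ and $W(d;dw)$ differ by an automorphism of $\C$, and they have the same leading monomials. Since $\GL_{N+1}(\Q)$ is Zariski dense, these are the monomials of degree $d$ in the generic initial ideal of the ideal generated by $W(d;dw)$. In characteristic zero this set is stable under replacing a factor $x_l$ by $x_{l-1}$, by the theorem of Galligo and Bayer--Stillman \cite[Section 15.9]{Eis}. Such replacements lead from a monomial to every monomial of the same degree with smaller $\nu$. This proves b) for the points of $\frac1d\Z^N$ coming from degree $d$. Taking powers we can make $d$ as large as we like, and b) follows by passing to the closure.

If $0\neq F\in W(d;(d+1)w)$, then the leading exponents of $F,x_0F,\dots,x_NF$ generate $\Z^{N+1}$. So c) is the volume formula of Okounkov \cite[Proposition 2.1]{LM}.
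\end{proof}

Let $\Phi$ be the standard normal distribution function and $\varphi=\Phi'$. We use the isoperimetric inequality on the unit sphere $S^n$ in its Gaussian form \cite{BL}: if a closed set has normalized measure $p$, then its closed geodesic $\theta$-neighbourhood has measure at least
\begin{equation}\label{eq:levy}
\Phi\bigl(\Phi^{-1}(p)+\theta\sqrt{n-1}\,\bigr).
\end{equation}

\begin{proposition}[Thick bodies]\label{prop:iso}
Let $0<\delta<1$ and $\theta\geq1/\sqrt{2N}$. Let $w=(w_1,\dots,w_r)$ be big, with $0<w_i\leq1-\delta$. Suppose that for each $s=0,\dots,r-1$ the body $\Delta(w_1,\dots,w_s)$ contains a point $v$ with
\begin{equation}\label{eq:thick}
\delta\,v_j\geq w_{s+1}\bigl(\theta^2+4\theta\sqrt{j/N}\,\bigr)\qquad\text{for } j=1,\dots,N.
\end{equation}
Then $\sum_iw_i^N\leq1+7e^{-N\theta^2/4}$.
\end{proposition}

\begin{proof}
Put $\Delta_s=\Delta(w_1,\dots,w_s)$, $f_s=|\Delta_s|$ and $\gamma=\theta\sqrt{2N}\geq1$. We claim that
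\begin{equation}\label{eq:step}
f_s-f_{s+1}\geq w_{s+1}^N\,\psi(f_s),\qquad\text{where}\quad\psi(f)=\Phi\bigl(\Phi^{-1}(f/2)+\gamma\bigr).
\end{equation}
By \eqref{eq:origin}, the dimension of $W(d;dw_1,\dots,dw_{s+1})$ is at most the number of points of $\frac1d\Z^N$ in $\Delta_s\cap\{\nu_N\geq w_{s+1}\}$. So Lemma \ref{lem:body} c) gives
\begin{equation}\label{eq:cut}
f_s-f_{s+1}\geq|\Delta_s\cap w_{s+1}\Sigma|.
\end{equation}

A uniformly distributed point $U\in\Sigma$ is obtained by sorting $N$ independent uniform variables in $[0,1]$. If $U_j>4j/N$, then fewer than $j$ of them lie in $[0,4j/N]$. By the Chernoff bound this has probability at most $e^{-9j/8}$. As $\sum_{j\geq1}e^{-9j/8}<1/2$, the set
$$\Gamma=\{U\in\Sigma:\ U_j\leq4j/N\text{ for all }j\}$$
has measure at least $1/2$. Both $U\in\Gamma$ and $U\in\Delta_s$ are decreasing events in the $N$ variables, the latter by Lemma \ref{lem:body} b). Decreasing events are positively correlated \cite{Har}, so $|\Gamma\cap\Delta_s|\geq f_s/2$.

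Consider the unit sphere $S^{2N+1}\subset\C^{N+1}$ and the map $\pi:S^{2N+1}\to\Sigma$ with coordinates $\pi_j(\zeta)=|\zeta_1|^2+\dots+|\zeta_j|^2$. It carries the uniform measure to the uniform measure, and each $\sqrt{\pi_j}$ is $1$-Lipschitz. Let $\Gamma'$ be the image of the closed $\theta$-neighbourhood of $\pi^{-1}(\Gamma\cap\Delta_s)$. Then $|\Gamma'|\geq\psi(f_s)$ by \eqref{eq:levy}. For $U'\in\Gamma'$ there is $U\in\Gamma\cap\Delta_s$ such that
$$U_j'\leq(\sqrt{U_j}+\theta)^2\leq U_j+\theta^2+4\theta\sqrt{j/N}\qquad\text{for all }j.$$
Now \eqref{eq:thick} and $w_{s+1}\leq1-\delta$ give $w_{s+1}U'\leq(1-\delta)U+\delta v$. By Lemma \ref{lem:body} a) and b), the point $w_{s+1}U'$ lies in $\Delta_s$. Together with \eqref{eq:cut} this proves \eqref{eq:step}.

The function $\psi$ is increasing, so \eqref{eq:step} yields
$$\sum_{i=1}^rw_i^N\leq\sum_{s=0}^{r-1}\frac{f_s-f_{s+1}}{\psi(f_s)}\leq\int_0^1\frac{df}{\psi(f)}=\int_{-\infty}^0\frac{2\varphi(a)}{\Phi(a+\gamma)}\,da.$$
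Put $q=e^{-\gamma^2/8}=e^{-N\theta^2/4}$, so that $\Phi(-\gamma/2)\leq q/2$. The interval $[-\gamma/2,0]$ contributes at most $1/\Phi(\gamma/2)\leq1+q$. The interval $[-\gamma,-\gamma/2]$ contributes at most $4\Phi(-\gamma/2)\leq2q$. On the rest we write $a=-\gamma-b$ and use $\Phi(-b)\geq\varphi(b)/(1+b)$ for $b\geq0$. This part is at most
$$2e^{-\gamma^2/2}\int_0^\infty(1+b)e^{-\gamma b}\,db\leq4q.\qedhere$$
\end{proof}

\section{Hypersurfaces with $m_i\leq e^{-z/\sqrt N}d$}

This section contains the proof of the Main Theorem. Let $z_0\leq z\leq\sqrt N$ and put
$$u=z\sqrt N,\qquad\delta=1-e^{-u/(8N)},\qquad K=\lceil e^{u/8}\rceil,\qquad\rho=\lceil e^{u/4}\rceil.$$
Since $u\leq N$, we have $z/(9\sqrt N)\leq\delta\leq1/8$. Since $u\geq z_0\sqrt N$, a sufficiently large absolute constant $z_0\geq9$ ensures that
$$e^{u/2}\geq\rho K+N+1,\qquad e^{u/16}\geq4N^2,\qquad eN\log(N+1)/\rho\leq e^{-u/8}=(1-\delta)^N.$$
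The last inequality and Proposition \ref{prop:rough} b) give the following statement.
\begin{itemize}
\item[$(\star)$] If $1\leq n\leq N$ and a non-zero form of degree $a$ on $\P^n$ has multiplicity at least $b$ at $\rho$ generic points, then $b\leq(1-\delta)a$.
\end{itemize}

The next proposition supplies the points required in Proposition \ref{prop:iso}. Let $\mathbf 1_j\in\R^N$ be the vector whose first $j-1$ coordinates are $0$ and whose other coordinates are $1$.

\begin{proposition}[Points of the Okounkov body]\label{prop:vertices}
Let $m_1\geq\dots\geq m_s\geq m_{s+1}=t$ be positive integers, each value occurring at least $e^{u/2}$ times, and suppose that $W(d;m_1,\dots,m_{s+1})\neq0$. Put $m=(m_1,\dots,m_s)$ and $w=m/d$. Then
\begin{itemize}
\item[a)] $\bigl(1-(1-\delta)^j\bigr)\frac td\,\mathbf 1_j\in\Delta\bigl((1-2/N)\,w\bigr)$ for $1\leq j\leq N-1$;
\item[b)] $\delta\,\frac td\,\mathbf 1_1\in\Delta\bigl((1-2N/K)\,w\bigr)$.
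\end{itemize}
\end{proposition}

\begin{proof}
Write $T=T(d;m;t)$. By \eqref{eq:origin} we have $T(d;m;t')\neq0$ for some $t'\geq t$, so $T\neq0$ by Lemma \ref{lem:diff} a). All index sets below are subsets of $S=\{1,\dots,s\}$. Let $\Pi_j\subset\P^{N-1}$ be the subspace on which the last $j-1$ coordinates vanish.

\medskip
\textbf{Step 1. Reduction to a single point of $\P^{N-1}$.}
Let $0<\sigma<1/2$ and $0<\tau<1$. Suppose that for every $y\in\Pi_j$ there are $k\geq1$ and a form
\begin{equation}\label{eq:local}
G\in T\bigl(kd;\,k(1-\sigma)m;\,kt\bigr)\qquad\text{with}\qquad\mult_yG\leq(1-\tau)kt.
\end{equation}
We show that $\tau\frac td\mathbf 1_j\in\Delta((1-2\sigma)w)$.

Fix a rational number $0<\tau'<\tau$. After replacing $G$ by a power, $\tau'kt$ is an integer. Some partial derivative of $G$ of order $\mult_yG$ is non-zero at $y$. By the Euler formula, so is some partial derivative of order $(1-\tau')kt$. It lies in $T(kd;k(1-\sigma)m;\tau'kt)$ by Lemma \ref{lem:diff} a). Finitely many such forms have no common zero on $\Pi_j$. Taking powers again, we find one $k$ for which
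$$V=T\bigl(kd;\,k(1-\sigma)m;\,t'\bigr),\qquad t'=\tau'kt,$$
has no base point on $\Pi_j$.

Let $R_n=T(n;0;n)$ be the space of all forms of degree $n$ on $\P^{N-1}$. By the Nullstellensatz there is $n$ such that $V\cdot R_{n'}$ restricts onto all forms of degree $t'+n'$ on $\Pi_j$, for every $n'\geq n$. By induction, $V^l\cdot R_n$ restricts onto all forms of degree $lt'+n$, for every $l\geq1$. So there is
$$F\in W\bigl(lkd+n;\,lk(1-\sigma)m\bigr)$$
whose lowest homogeneous part restricts to $x_{N-j+1}^{\,lt'+n}$ on $\Pi_j$. All other monomials of this part involve one of the last $j-1$ variables, so they are smaller in the reverse lexicographic order. Hence
$$\nu(F)=\frac{lt'+n}{lkd+n}\,\mathbf 1_j.$$
For large $l$ this point lies in $\Delta((1-2\sigma)w)$. Now let $l\to\infty$ and $\tau'\to\tau$.

\medskip
\textbf{Step 2. Multiplicities along linear spans.}
For $|I|\leq N-1$ let $\Lambda_I\subset\P^{N-1}$ be the span of the points $[P_i]$ with $i\in I$. Let $a_I$ be the least multiplicity along $\Lambda_I$ of a non-zero form in $T$, and put $a_\emptyset=t$. We claim that
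\begin{equation}\label{eq:spans}
a_I\leq(1-\delta)^{|I|}\,t.
\end{equation}
Let $|I|\leq N-2$ and $i\notin I$. Choose linear coordinates $(x',x'')$, defined over $\Q(P_l:l\in I)$, with $\Lambda_I=\{x''=0\}$. Take a form in $T$ with multiplicity $a_I$ along $\Lambda_I$ and expand it in the monomials in $x'$. One of the coefficients is a non-zero form $g(x'')$ of degree $a_I$.

There are at least $\rho$ indices $i'\in S\setminus I$ with $m_{i'}=m_i$. For each of them, an automorphism of $\C$ which exchanges $P_i$ and $P_{i'}$ and fixes the other points shows that $a_{I\cup\{i'\}}=a_{I\cup\{i\}}$. The ideal of $\Lambda_{I\cup\{i'\}}$ is generated by linear forms in $x''$. Hence $g$ has multiplicity at least $a_{I\cup\{i\}}$ at the projection of $[P_{i'}]$ from $\Lambda_I$. These projections are generic points of $\P^{N-1-|I|}$. So $(\star)$ gives $a_{I\cup\{i\}}\leq(1-\delta)a_I$, and \eqref{eq:spans} follows.

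\medskip
\textbf{Step 3. Proof of a).}
Fix $y\in\Pi_j$. As the $P_i$ are generic, $y$ lies on no $\Lambda_I$ with $|I|<j$. Let $I$ be any set with $|I|<N$. We find $G\in T$ and endomorphisms $A_1,\dots,A_n$, with $n\leq t$, which have all $P_i$, $i\in I$, as eigenvectors and satisfy
\begin{equation}\label{eq:A}
\mult_y(A_1\cdots A_nG)\leq(1-\delta)^jt.
\end{equation}

Suppose first that $y\notin\Lambda_I$. Choose linear coordinates whose first member $\ell$ vanishes on $\Lambda_I$ but not at $y$. For each coordinate derivative $\partial$, the field $\ell\partial$ is an endomorphism which kills the $P_i$ with $i\in I$. The fields belonging to the last $N-1$ coordinates are the partial derivatives in the chart $\ell=1$. So for any $0\neq G\in T$, a suitable product of $\mult_yG\leq t$ of them produces a form which is non-zero at $y$.

Suppose now that $y\in\Lambda_I$, and let $I'\subset I$ be minimal with $y\in\Lambda_{I'}$. Then $|I'|\geq j$. Complete the $P_i$, $i\in I$, to a basis of $\C^N$. Let $x'$ be the coordinates belonging to $I'$ and let $x''$ be the others. Then $y=(y',0)$, and no coordinate of $y'$ is zero. Choose $G\in T$ in which some monomial in $x''$ of degree $a_{I'}$ has a non-zero coefficient $g(x')$. Some partial derivative of $g$ of order at most $t$ is non-zero at $y'$. Since $y'$ has no zero coordinate, the same holds for some product of at most $t$ operators $x_l'\,\partial/\partial x_l'$ applied to $g$. These operators are diagonal in our basis. Applied to $G$, their product gives a form of multiplicity at most $a_{I'}$ at $y$. So \eqref{eq:A} follows from \eqref{eq:spans}.

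By Lemma \ref{lem:diff} b), the form $A_1\cdots A_nG$ is a sum of forms $G_\beta\in T(d;m-\beta;t)$. Here $\beta\in\Z^s_{\geq0}$ vanishes on $I$ and has coordinate sum $n\leq t$. At least one summand satisfies $\mult_yG_\beta\leq(1-\delta)^jt$. We select such a $\beta$ for every $I$ with $|I|<N$. Lemma \ref{lem:minimax} gives integers $k_\beta\geq0$, with sum $k\geq1$, such that
$$\sum_\beta k_\beta\beta_i\leq\frac{kt}{N}\leq\frac{km_i}{N}\qquad\text{for all }i.$$
The product $\prod G_\beta^{k_\beta}$ satisfies \eqref{eq:local} with $\sigma=1/N$ and $1-\tau=(1-\delta)^j$. So a) follows from Step 1.

\medskip
\textbf{Step 4. Points of high multiplicity depend on many $P_i$.}
Let $\Bbbk_I\subset\C$ be the algebraic closure of $\Q(P_i:i\in I)$. Let $\Xi\subset\P^{N-1}$ be the set of points at which every form in $T$ has multiplicity greater than $(1-\delta)t$. We claim that $\Xi$ has no $\Bbbk_I$-rational point if $|I|<K$.

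For any generic tuple $Q=(Q_1,\dots,Q_s)$ let $\Xi(Q)$ be the corresponding set. Its formation commutes with automorphisms of $\C$ and with linear changes of coordinates. It is also unchanged by permutations of points with equal multiplicities.

Suppose that $y\in\Xi$ is $\Bbbk_I$-rational. Choose $g\in\GL_N(\C)$ with entries algebraically independent over $\Bbbk_S$. Let $X\subset(\C^N)^I\times\P^{N-1}$ be the smallest variety over $\overline\Q$ containing $((gP_i)_{i\in I},gy)$. It is irreducible and dominates both factors. Together with the $gP_i$, $i\notin I$, this point is a $\overline\Q$-generic point of $X\times(\C^N)^{s-|I|}$. All $\overline\Q$-generic points of this variety differ by automorphisms of $\C$. So $y'\in\Xi(Q)$ holds for each such generic point $(Q,y')$.

Each multiplicity occurs at least $\rho K$ times in $m$. So there are disjoint sets $I_1,\dots,I_\rho\subset S$ with bijections $I\to I_l$ preserving the multiplicities. A $\overline\Q$-generic point of $X^\rho\times(\C^N)^{s-\rho|I|}$ gives a generic tuple $Q$, with the $l$-th factor $X$ providing the points indexed by $I_l$. It also gives a generic tuple $y_1,\dots,y_\rho$ in $\P^{N-1}$. By the preceding paragraph and the invariance under permutations, every $y_l$ lies in $\Xi(Q)$. The space $T$ formed with $Q$ is non-zero, because $Q$ is generic. This contradicts $(\star)$.

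\medskip
\textbf{Step 5. Proof of b).}
For $J\subset S$ let $T_J\supset T$ be obtained by replacing the $m_i$, $i\in J$, by $0$. Let $\Xi_J\subset\Xi$ be the set of points at which every form in $T_J$ has multiplicity greater than $(1-\delta)t$. It is closed and defined over $\Bbbk_{S\setminus J}$. Fix $y\in\P^{N-1}$ and $I$ with $|I|<K$. We find a set $J$ disjoint from $I$ with $|J|<N$ and $y\notin\Xi_J$.

Let $Y_J$ be the smallest variety over $\Bbbk_{S\setminus J}$ which contains $y$. It is irreducible and it grows with $J$. Start with $J=\emptyset$, and keep adding an index $i\notin I$ to $J$ as long as some such index increases $\dim Y_J$. This stops with $|J|\leq N-1$. At that stage $Y_J=Y_{J\cup\{i\}}$ for all $i\notin I\cup J$. So the smallest field of definition of $Y_J$ is contained in $\Bbbk_{S\setminus J}$ and in all the fields $\Bbbk_{S\setminus(J\cup\{i\})}$ with $i\notin I\cup J$. By algebraic independence their intersection is $\Bbbk_I$. Hence $Y_J$ has a $\Bbbk_I$-rational point. If $y$ were in $\Xi_J$, we would have $Y_J\subset\Xi_J\subset\Xi$, contrary to Step 4.

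So there is $G_J\in T_J$ with $\mult_yG_J\leq(1-\delta)t$. Apply Lemma \ref{lem:minimax} to the indicator vectors of the sets $J$ obtained for all $I$ with $|I|<K$. It gives integers $k_J\geq0$, with sum $k\geq1$, such that $\sum_{J\ni i}k_J\leq kN/K$ for all $i$. The product $\prod G_J^{k_J}$ satisfies \eqref{eq:local} with $\sigma=N/K$ and $\tau=\delta$. Step 1 with $j=1$ gives b).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\eta$ be a rational number with $e^{-u/8}\leq\eta\leq1/4$, to be chosen later. Omit the points with $m_i=0$. Round each remaining ratio $m_i/d\leq e^{-u/N}$ down to a power of $1-\eta/N$. Then omit all values which occur fewer than $e^{u/2}$ times. The sum of the $N$-th powers of the omitted numbers is at most
$$\frac{e^{u/2}\,e^{-u}}{1-(1-\eta/N)^N}\leq\frac{2e^{-u/2}}{\eta}\leq\eta.$$
Let $w_1\geq\dots\geq w_n$ be the remaining numbers, and put $\widetilde w_i=(1-2\eta/N)w_i$. By the Bernoulli inequality
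\begin{equation}\label{eq:reduction}
\sum_{i=1}^r\Bigl(\frac{m_i}{d}\Bigr)^N\leq\frac1{1-\eta}\Bigl(\eta+\frac1{1-2\eta}\sum_{i=1}^n\widetilde w_i^{\,N}\Bigr).
\end{equation}
We renumber the points and replace the hypersurface by a multiple, so that $dw$ is an integer vector and $W(d;dw)\neq0$. Then $\widetilde w$ is big, and $\widetilde w_i\leq1-\delta$. We shall apply Proposition \ref{prop:iso} to $\widetilde w$.

Fix $0\leq s<n$ and put $\Delta_s=\Delta(\widetilde w_1,\dots,\widetilde w_s)$. Let $s'\geq s$ be the largest index with $w_{s'+1}=w_{s+1}$. Proposition \ref{prop:vertices} applies to $dw_1,\dots,dw_{s'+1}$, and its conclusions remain true if we keep only the first $s$ weights. We treat the two terms of $\eps(N,z)$ separately.

\medskip
\textbf{The first bound.}
By Lemma \ref{lem:body} b) we have $0\in\Delta(w_1,\dots,w_s)$. Combine this point, with coefficient $1-\eta$, with the points of Proposition \ref{prop:vertices} a). By Lemma \ref{lem:body} a), the body $\Delta_s$ contains $0$ and the points
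$$v^{(i)}=\eta\,w_{s+1}\bigl(1-(1-\delta)^i\bigr)\mathbf 1_i,\qquad1\leq i\leq N-1.$$
Let $j_0=\lfloor1/\delta\rfloor$. Since $\delta\geq1/\sqrt N$, we have $j_0\leq N-1$. As $\frac16\sum_{i\geq1}i^{-3/2}<\frac12$, the point
$$v=\frac12\,v^{(j_0)}+\frac16\sum_{i=1}^{j_0}i^{-3/2}\,v^{(i)}$$
lies in $\Delta_s$. For $i\leq j_0$ we have $1-(1-\delta)^i\geq i\delta/2$, and $j_0\delta\geq1/2$. So $v_j\geq\eta w_{s+1}\delta\sqrt j/12$ for $j\leq j_0$, and $v_j\geq\eta w_{s+1}/8$ for $j\geq j_0$. In both cases
$$v_j\geq\frac{\eta\,w_{s+1}}{12}\,\max\bigl\{\delta,\sqrt{j/N}\,\bigr\}.$$
Put $\theta=\eta\delta/60$. Then $\theta^2+4\theta\sqrt{j/N}\leq5\theta\max\{\delta,\sqrt{j/N}\}$, so \eqref{eq:thick} holds for $\widetilde w$.

Choose $\eta$ between $1080\sqrt{\log z}/z$ and $1100\sqrt{\log z}/z$. This is allowed if $z_0$ is large, because $u\geq z^2$. Then $\theta\sqrt N\geq\eta z/540\geq2\sqrt{\log z}$. Proposition \ref{prop:iso} gives $\sum\widetilde w_i^{\,N}\leq1+7/z$. By \eqref{eq:reduction},
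$$\sum(m_i/d)^N\leq1+C\sqrt{\log z}/z .$$

\medskip
\textbf{The second bound.}
Now take $\eta=N^2/K$ and $\theta=\delta^2/5$. Then $N\theta^2\geq c'z^4/N$ with $c'=1/(25\cdot9^4)$. If $N\theta^2<1$, then $z^4/N$ is bounded, and the second bound follows from the first after enlarging $C$. So assume that $N\theta^2\geq1$. Since $1-2\eta/N=1-2N/K$, Proposition \ref{prop:vertices} b) shows that $v=\delta w_{s+1}\mathbf 1_1$ lies in $\Delta_s$. It satisfies \eqref{eq:thick}, because $\theta^2+4\theta\leq\delta^2$. Hence
$$\sum\widetilde w_i^{\,N}\leq1+7e^{-c'z^4/(4N)}.$$
Finally, $\eta\leq e^{-u/16}$ and $u\geq z^4/N$. So \eqref{eq:reduction} gives $\sum(m_i/d)^N\leq1+Ce^{-cz^4/N}$.
\end{proof}

\section{Waldschmidt constants and Hilbert functions}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary A]
Suppose that $\log r/\sqrt N\to\infty$ and put $z=\min\{\log r,N\}/(2\sqrt N)$. Consider a hypersurface of degree $d$ with multiplicity at least $m$ at $r$ generic points. For large $N$, Proposition \ref{prop:rough} b) gives $(m/d)^N\leq r^{-1/2}\leq e^{-z\sqrt N}$. So the Main Theorem applies, and
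$$\frac{r}{1+\eps(N,z)}\leq\alphahat(N,r)^N\leq r.$$
Since $z\to\infty$, this proves the ``if'' part of a). If $r\geq a^N$, then $z^4/N$ is at least a constant multiple of $N$, and we obtain b).

\medskip
For the ``only if'' part of a), suppose that $\log r\leq z\sqrt N$ for a fixed $z$ and infinitely many $N$. Put
$$\kappa=\tfrac13\bigl(1-e^{-1}\bigr)\bigl(1-\exp(-e^{-z^2}/4)\bigr),\qquad w=\Bigl(\frac{1+\kappa}{r}\Bigr)^{1/N}=e^{-a}.$$
Then $0<a\leq z/\sqrt N$. We show that $\alphahat(N,r)\leq1/w$ for all large such $N$, that is, $\alphahat(N,r)^N\leq r/(1+\kappa)$.

Let $m=\lceil wd\rceil$. By \eqref{eq:origin}, the point $P_{s+1}$ with multiplicity $m$ imposes $\sum_{t<m}c_t$ new conditions, where $c_t=\dim T(d;m,\dots,m;t)$ and $m$ is repeated $s$ times. If $\mult_OF\geq t$, then $(d-t)!\,F_t=\partial^{d-t}F/\partial x_0^{d-t}$. So every form in this space has multiplicity at least $m-d+t$ at the generic points $[P_1],\dots,[P_s]$ of $\P^{N-1}$. For $t\geq(1-1/N)wd$ this multiplicity is at least $w't$, where
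$$w'=1-\frac{N}{N-1}\,(e^a-1).$$
For these $t$, Proposition \ref{prop:rough} a) in $\P^{N-1}$ gives, as $d\to\infty$,
$$c_t\leq\bigl((1-w'^{\,N-1})^s+o(1)\bigr)\tbinom{t+N-1}{N-1}.$$
We have $N\log w'=-Na-Na^2+O(Na^3+a)$, so $r\,w'^{\,N-1}\geq e^{-z^2}/2$ for large $N$. Thus $(1-w'^{\,N-1})^s\leq\exp(-e^{-z^2}/4)$ whenever $s\geq r/2$. The values of $t$ considered account for at least the fraction $1-e^{-1}-o(1)$ of the sum $\sum_{t<m}\binom{t+N-1}{N-1}$. Hence for $s\geq r/2$ the point $P_{s+1}$ imposes at most $(1-3\kappa+o(1))w^N\binom{d+N}{N}$ conditions. This concerns at least $r/3$ of the points. So the total number of conditions is at most
$$\bigl((1-\kappa)(1+\kappa)+o(1)\bigr)\tbinom{d+N}{N}.$$
For large $d$ this is less than $\binom{d+N}{N}$, and we get $\alphahat(N,r)\leq1/w$.

\medskip
We turn to c). Proposition \ref{prop:rough} b) gives
$$N\log\alphahat(N,r)\geq\log(r/N)-\log\bigl(e\log(N+1)\bigr),$$
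which implies the required lower bound. For the upper bound put $\mu=1/\alphahat(N,r)<1$. Let $\ell_i$ be the linear form dual to $P_i$, and let $M=\C[x_0,\dots,x_N]/(\ell_1^k,\dots,\ell_r^k)$. By the duality of Emsalem and Iarrobino \cite{EI}, for $d\geq k$ the dimension of $M_d$ equals that of the space of forms of degree $d$ with multiplicity at least $d-k+1$ at $P_1,\dots,P_r$. So $M_d=0$ for $d\geq k/(1-\mu)$. As in \cite{Fro}, we divide by one form at a time. Each division multiplies the value of the Hilbert series at $q\in(0,1)$ by at least $1-q^k$. Therefore
$$(1-q^k)^r\leq(1-q)^{N+1}\sum_{d<k/(1-\mu)}\tbinom{d+N}{N}q^d.$$
Fix $0<\eta<1$, put $v=(1-\eta)(1-\mu)N$ and $q=e^{-v/k}$, and let $k\to\infty$. The Chernoff bound for the Gamma distribution gives
$$(1-e^{-v})^r\leq\int_0^{(1-\eta)N}\frac{\xi^Ne^{-\xi}}{N!}\,d\xi\leq e^{-\eta^2N/2}.$$
By the lower bound $v\to\infty$, so the left side is at least $\exp(-2re^{-v})$ for large $N$. Hence $v\leq\log(r/N)+\log(4/\eta^2)$. As $\eta$ is arbitrary, $1-\mu\leq(1+o(1))\log(r/N)/N$. This tends to $0$, so $\alphahat(N,r)-1\sim1-\mu$, and c) follows.
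\end{proof}

\begin{proof}[Proof of Corollary B]
Let $f$ be a limit point. Counting conditions gives $f\geq\max\{0,1-\sum w_i^N\}$, so we may assume that $f>0$. Let $0<f'<f$. Choose $n$ so large that $w_0=(f'/n)^{1/N}\leq e^{-z/\sqrt N}$, and add $n$ generic points of multiplicity $w_0d$. They impose at most $(f'+o(1))\binom{d+N}{N}$ conditions. So for suitable $d$ a hypersurface with all the prescribed multiplicities exists. The Main Theorem gives $\sum_{i=1}^r w_i^N+f'\leq1+\eps(N,z)$. Now let $f'\to f$.
\end{proof}

\begin{remark}
The lower bounds for Waldschmidt constants carry over to Zariski open sets of configurations. Indeed, $\alphahat(Z)\geq\alpha(mZ)/(m+N-1)$ for every $Z$ and every $m$, see \cite{Wal} or \cite{HS}. For fixed $m$ the number $\alpha(mZ)$ takes its generic value on a dense open set. So for every $\eta>0$ the inequality $\alphahat(Z)\geq\alphahat(N,r)-\eta$ holds on a dense Zariski open set. In particular it holds for some sets of points with rational coordinates.
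\end{remark}

\begin{remark}
Two questions are left open. The first is the behaviour of $\alphahat(N,r)^N/r$ in the critical window $\log r\sim z\sqrt N$ with $z$ fixed. Our results show that for large $z$ its limit points lie between $1-C'\sqrt{\log z}/z$ and $1-e^{-z^2}/C'$, with an absolute constant $C'$. The second is the exact value of $\alphahat(N,r)$ for $r<2^N$, which is part of the conjectures of Fr\"oberg and Iarrobino \cite{Fro,Iar}.
\end{remark}

\end{document}
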